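# A short proof of the realization theorem for twisted Katsura algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortiñas realized cones of endomorphisms of $\ell[t,t^{-1}]^n$ in bivariant algebraic $K$-theory by twisted Katsura algebras. We give a short proof. The main step, that a Toeplitz algebra is equivalent to its coefficient ring, is proved without constructing an inverse: one map of relative objects is invertible by excision and zero by three straight-line homotopies. We also prove directly that the realizing algebras are purely infinite simple over every field, and determine the principal ideal domains over which every cone is realized.

## 1. Statements and previous work

Let $\ell$ be a nonzero commutative unital ring and $L=\ell[t,t^{-1}]$. Let $j$ be the Cortiñas–Thom functor from $\ell$-algebras to the triangulated category $kk$. We write $\Sigma$ for its suspension, denoted $[-1]$ in [C]. Put $G=j\ell\oplus\Sigma j\ell$. For $a,b\in\mathbb Z$ and $c\in\ell^\times$ put
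$$\langle a,b,c\rangle=\begin{pmatrix}a&[c]\\0&b\end{pmatrix}\in\operatorname{End}(G),\qquad [c]\in KH_1(\ell)=\operatorname{Hom}(\Sigma j\ell,j\ell).$$

A *triple of size $d$* consists of $d\times d$ matrices $A,B,C$ with entries in $\mathbb N_0,\mathbb Z,\ell^\times$ respectively, such that $A_{vw}=0$ implies $B_{vw}=0$ and $C_{vw}=1$. It is *KSPI* if $A$ is irreducible and $A_{vv}\ge2$, $B_{vv}=1$ for all $v$. Its twisted Katsura algebra $\mathcal O_{A,B}^C$ is defined in §2.

**Theorem A (realization).** *Let $n\ge1$, let $R$ be an $\ell$-algebra, and let*
$$G^n\xrightarrow{\ g\ }G^n\longrightarrow jR\longrightarrow\Sigma G^n$$
*be a distinguished triangle in which every entry of $g$ has the form $\langle a,b,c\rangle$. Then $jR\cong j\mathcal O_{A,B}^C$ for a KSPI triple of size $2n$.*

*The condition on $g$ is automatic if $\ell$ is a field, or a principal ideal domain (PID) with $SK_1(\ell)=0$.*

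**Theorem B.** *Over any field, the algebra of any KSPI triple is purely infinite simple.*

Theorem A is Cortiñas's main theorem, in the general form given in [C, §7]. Its specialization [C, Theorem 1.8] is stated for every PID and every $g$, using $K_1(\ell)=\ell^\times$. However, some PIDs have $SK_1\neq0$ [G, I], and for these that statement is false.

**Proposition C.** *If $\ell$ is a PID with $SK_1(\ell)\ne0$, then some endomorphism of $G$ has a cone $jR$ that is not isomorphic to $j\mathcal O_{A,B}^C$ for any KSPI triple.*

Thus Theorem A gives [C, Theorem 1.8] over every field or PID for which it holds.

### Previous proofs

The $C^*$-algebraic prototype of Theorem A is due to Katsura [K]. The hard step in [C] is the equivalence between a Toeplitz (or Cohn) algebra and its coefficient ring, obtained by modifying a proof of Cortiñas and Montero [CM]. Lescure [L] has since proved this equivalence for a large class of Toeplitz rings, and Cortiñas and Li reprove his results in [CL, Appendix B].

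The proofs in [C, CM, L] follow the pattern of Pimsner's [P]. They construct a candidate inverse as a quasi-homomorphism and compute both composites, one of them by a polynomial rotation homotopy.

Theorem B was proved in characteristic zero in [C, Corollary 1.4], using $C^*$-simplicity and non-Hausdorff groupoids. In other characteristics [C] proves simplicity under an extra Hausdorff condition. Aakre and Szakács [AS] characterize simplicity of the untwisted algebras over all fields.

### What is new

The main new point is the proof of Lemma 2, which shows directly that the relative term vanishes. It needs no inverse, quasi-homomorphism or rotation. The other steps also need less than in [C].

| Step | In [C] | Here |
|---|---|---|
| Toeplitz equivalence | Quasi-homomorphisms, multiplier actions, the proof in [CM] | Excision and three line segments |
| Toeplitz ideal | Semigroup 2-cocycle, basis theorem, equivariant and graded $kk$ | It is $M_\infty$ of the coefficient ring |
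| Map in the triangle | $K_1$-computations in the Cohn algebra | One involution and one determinant |
| Pure infinite simplicity | $C^*$-algebras and twisted Steinberg algebras | Addition with carry |

The Toeplitz extension, the Fock module and the endpoints of our homotopy come from [P]. The block matrix in §4 is a variant of [K, Lemma 3.1]. The compression in §5 is in the spirit of [Cu]. No result of these papers, or of [C, CM, L, CL], is assumed.

### Standard facts used

**(K1)** The functor $j$ is invariant under polynomial homotopy, inverts the corner embeddings $X\to M_mX$ for $m\le\infty$, and sends extensions to distinguished triangles [CT]. Consequently it preserves finite products, is additive on orthogonal homomorphisms, and sends inner automorphisms to identities (see [C11, §2.2] for the last point). So a homomorphism $\varphi:X\to M_mY$ has a class $[\varphi]:jX\to jY$, additive under block sums and invariant under conjugation.

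**(K2)** There is a natural isomorphism $\operatorname{Hom}(\Sigma^kj\ell,jX)\cong KH_k(X)$ [CT, §8.2]. The classes $[1]\in KH_0(L)$ and $[t]\in KH_1(L)$ define an isomorphism $G\to jL$. This is the fundamental theorem [CT, §7.3]; it is also recovered at the end of §3.

**(K3)** If $\ell$ is a field or a PID, then $KH_*(\ell)=K_*(\ell)$ [W]. This group is $0$ in negative degrees, $\mathbb Z$ in degree $0$, and $\ell^\times\oplus SK_1(\ell)$ in degree $1$. Fields have $SK_1=0$.

For a field or PID, (K2) and (K3) give
$$\operatorname{End}(G)=\begin{pmatrix}\mathbb Z&K_1(\ell)\\0&\mathbb Z\end{pmatrix}.$$
This proves the last sentence of Theorem A.

## 2. The algebras

Fix a triple of size $d$ such that $A$ has no zero row or column; this includes all KSPI triples. Form the graph with vertices $1,\dots,d$ and $A_{vw}$ edges from $v$ to $w$. Let $E$ be its set of edges. Paths are read from left to right, vertices count as paths of length $0$, and $r(\mu)$ is the last vertex of a path $\mu$. Put $S=L^d$, and identify each vertex with the corresponding coordinate idempotent of $S$.

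Suppose $(a,b,c)=(A_{vw},B_{vw},C_{vw})$ with $a>0$. Regard the edges $e_0,\dots,e_{a-1}$ from $v$ to $w$ as a basis of $L^a$. Let $Z$ be the matrix sending $e_i$ to $e_{i+1}$ for $i<a-1$, and $e_{a-1}$ to $e_0t$. Put
$$U_{vw}=Z^b\operatorname{diag}\big((-1)^{(a-1)b}c,\,1,\dots,1\big).$$
This is a monomial matrix. Since $\det Z=(-1)^{a-1}t$,
$$\det U_{vw}=c\,t^b.\tag{1}$$
Define a homomorphism $\alpha:S\to M_E(S)$ as follows. For $f=(f_v)_v\in S$, the matrix $\alpha(f)$ is block diagonal, with block $f_v(U_{vw})\,w$ on the edges from $v$ to $w$.

The *Toeplitz algebra* $T$ is generated by $S$, with the same unit, and by the entries of a row $x=(e)_{e\in E}$ and a column $y=(e^*)_{e\in E}$, subject to
$$fx=x\alpha(f),\qquad yf=\alpha(f)y\quad(f\in S),\qquad yx=\alpha(1).\tag{2}$$
Put
$$q=1-xy,\qquad \mathcal O=\mathcal O_{A,B}^C=T/TqT.$$

This is the definition of [C, §§3, 5] in matrix form. Taking $f$ to be a vertex gives the source and range relations, and the last relation says $e^*e'=\delta_{e,e'}r(e)$. Taking $f=t$ gives
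$$te_i=c_i\,e_{(i+b)\bmod a}\,t^{\lfloor(i+b)/a\rfloor},\qquad c_0=(-1)^{(a-1)b}c,\quad c_i=1\ \ (i>0),\tag{3}$$
and its counterpart for the $e_i^*$. The relations for the other powers of $t$ follow by iteration. The elements $vq$ are the Cuntz–Krieger relators.

For a path $\nu$, let $\nu^*$ be the product of its starred edges in reverse order, with $v^*=v$. By (2), $T$ is spanned by the elements $\mu f\nu^*$, where $\mu,\nu$ are paths and $f\in S$. Also by (2),
$$q^2=q,\qquad qf=fq\quad(f\in S),\qquad qx=0,\qquad yq=0.\tag{4}$$

## 3. The exact triangle

Let $\Gamma$ be the algebra of $\mathbb N_0\times\mathbb N_0$ matrices over $S$ with finitely many nonzero entries in each row and column. Write $\varepsilon_{ik}$ for the matrix units.

The columns $e$ of $\alpha(1)$ generate the $S$-bimodule $X=\alpha(1)S^E$, on which $S$ acts on the left through $\alpha$. Consider the Fock module $F=\bigoplus_{k\ge0}X^{\otimes_Sk}$. Let $e$ act by $\eta\mapsto e\otimes\eta$. Let $e^*$ kill the summand $S$ of degree zero and send $\xi\otimes\eta$ to $\xi_e\eta$, where $\xi_e$ is the $e$-th coordinate of $\xi\in X$. Together with the left action of $S$, these operators satisfy (2), and $q$ acts as the projection onto degree zero.

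As a right module, $F=\bigoplus_\mu\mu S$, summed over all paths, with $\mu S\cong r(\mu)S$. Infinitely many paths end at each vertex $v$. List them as $\mu_{v,0}=v,\ \mu_{v,1},\ \mu_{v,2},\dots$. Then the elements $\beta_i=\sum_v\mu_{v,i}$ form a basis of $F$ over $S$.

Each generator of $T$ changes path lengths by at most one, and there are finitely many paths of each length. The action therefore gives a unital homomorphism
$$\pi:T\to\Gamma,\qquad \pi(qf)=f\varepsilon_{00}\quad(f\in S).$$
In particular $S\to T$ is injective, and we regard $S$ as a subalgebra of $T$.

**Lemma 1.** *The map $\pi$ restricts to an isomorphism $TqT\cong M_\infty S$. Hence $S\to TqT$, $f\mapsto qf$, is a $kk$-equivalence.*

*Proof.* View $\beta_i$ and $\beta_k^*=\sum_v\mu_{v,k}^*$ as elements of $T$. By (4), every element of $TqT$ is a finite sum $\sum_{i,k}\beta_i\,qf_{ik}\,\beta_k^*$ with $f_{ik}\in S$. Also $q\nu^*\mu q=\delta_{\mu,\nu}r(\mu)q$, so $q\beta_k^*\beta_iq=\delta_{ik}q$. Thus $\pi$ sends this sum to the matrix $(f_{ik})$. Under the resulting isomorphism, $f\mapsto qf$ is the corner embedding. ∎

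**Lemma 2.** *The inclusion $S\to T$ is a $kk$-equivalence.*

*Proof.* For an algebra $Y$ with a subalgebra $Y'$, put
$$\operatorname{Rel}(Y,Y')=\{h\in Y[z]:h(0)=0,\ h(1)\in Y'\}=zY'\oplus z(1-z)Y[z].$$
This is a functor of pairs, and it preserves polynomial homotopies of pairs. The algebra $\operatorname{Rel}(Y,Y)$ is contractible, by the homotopy $h(z)\mapsto h(\tau z)$.

The algebra $\{h\in T[z]:h(1)\in S\}$ deforms onto its constants $S$ by $h(z)\mapsto h(1+\tau(z-1))$. Evaluation at $0$ maps it onto $T$ with kernel $\operatorname{Rel}(T,S)$. So it suffices to prove $j\operatorname{Rel}(T,S)=0$.

Let $D=\Gamma+M_\infty T$, a subalgebra of the row- and column-finite matrices over $T$. Consider the map of pairs
$$\iota:(T,S)\to(D,\Gamma),\qquad\iota(a)=a\varepsilon_{00}.$$
We show that $j\operatorname{Rel}(\iota)$ is both invertible and zero.

*It is invertible.* We have $\Gamma\cap M_\infty T=M_\infty S$, and $\Gamma$ maps onto $Q=D/M_\infty T$. Hence there is an extension
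$$0\to M_\infty\operatorname{Rel}(T,S)\to\operatorname{Rel}(D,\Gamma)\to\operatorname{Rel}(Q,Q)\to0.$$
The quotient is contractible, so the inclusion of the kernel is a $kk$-equivalence. The map $\operatorname{Rel}(\iota)$ is the corner embedding followed by this inclusion.

*It is zero.* Put $\varepsilon=\varepsilon_{00}=\pi(q)$ and $\bar\alpha=\pi\circ\alpha$, applying homomorphisms to matrices entrywise. A homomorphism $T\to D$ extending $\pi|_S$ is the same as a row $x'$ and a column $y'$ over $D$ with
$$\pi(f)x'=x'\bar\alpha(f),\qquad y'\pi(f)=\bar\alpha(f)y'\quad(f\in S),\qquad y'x'=\bar\alpha(1).\tag{5}$$
These equations are affine in $x'$ and in $y'$ separately. So if two solutions share their row or their column, the line segment between them is a homotopy $T\to D[\tau]$ that is constant on $S$.

Put $x_1=\pi(x)$, $y_1=\pi(y)$, and
$$x_0=\iota(x)+x_1(1-\varepsilon),\qquad y_0=\iota(y)+(1-\varepsilon)y_1,\qquad \tilde y=\iota(y)+y_1.$$
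Since $\varepsilon\pi(f)=\pi(f)\varepsilon=\iota(f)$, all these rows and columns satisfy the first two equations of (5). By (4), $\varepsilon x_1=0$ and $y_1\varepsilon=0$. Hence $\iota(y)x_1=0=y_1\iota(x)$, and
$$y_0x_0=\tilde yx_0=\varepsilon\bar\alpha(1)+(1-\varepsilon)\bar\alpha(1)=\bar\alpha(1),\qquad \tilde yx_1=y_1x_1=\bar\alpha(1).$$
We obtain three segments of solutions,
$$(x_0,y_0)\ \sim\ (x_0,\tilde y)\ \sim\ (x_1,\tilde y)\ \sim\ (x_1,y_1).$$

The last solution is $\pi$. The first is block diagonal with respect to $\varepsilon$ and $1-\varepsilon$. It is therefore an orthogonal sum $\iota+\pi'$, where $\pi'$ sends $f,x,y$ to $\pi(f)(1-\varepsilon)$, $x_1(1-\varepsilon)$, $(1-\varepsilon)y_1$. Thus
$$j\operatorname{Rel}(\iota)+j\operatorname{Rel}(\pi')=j\operatorname{Rel}(\pi).$$
Both $\pi$ and $\pi'$ map all of $T$ into $\Gamma$. So $\operatorname{Rel}(\pi)$ and $\operatorname{Rel}(\pi')$ factor through the contractible algebra $\operatorname{Rel}(\Gamma,\Gamma)$, and $j\operatorname{Rel}(\iota)=0$. ∎

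**Proposition 3.** *Define $H\in M_d(\operatorname{End}G)$ by $H_{wv}=\langle A_{vw},B_{vw},C_{vw}\rangle$. There is a distinguished triangle*
$$G^d\xrightarrow{\ 1-H\ }G^d\longrightarrow j\mathcal O_{A,B}^C\longrightarrow\Sigma G^d.$$

*Proof.* By (2) and (4), the matrix
$$u=\begin{pmatrix}q&x\\y&1-\alpha(1)\end{pmatrix}\in M_{1+|E|}(T)$$
satisfies $u^2=1$ and $u\operatorname{diag}(f,0)\,u=\operatorname{diag}(qf,\alpha(f))$ for $f\in S$. So if $i:S\to T$ is the inclusion, the homomorphism $S\to T$, $f\mapsto qf$, has class $j(i)\circ(1-[\alpha])$. By Lemmas 1 and 2, the extension $0\to TqT\to T\to\mathcal O\to0$ gives a distinguished triangle
$$jS\xrightarrow{\ 1-[\alpha]\ }jS\longrightarrow j\mathcal O\longrightarrow\Sigma jS.\tag{6}$$

Identify $jS=(jL)^d$ with $G^d$ by (K2). If $A_{vw}=0$, the $(w,v)$ entry of $[\alpha]$ is $0=\langle0,0,1\rangle$. Otherwise it is the class of the unital homomorphism $L\to M_{A_{vw}}(L)$, $t\mapsto U_{vw}$. This sends $[1]$ to $A_{vw}[1]$ and $[t]$ to $[U_{vw}]$. Diagonal and permutation matrices have the same $K_1$-class as their determinants, hence so do monomial matrices. By (1),
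$$[U_{vw}]=[C_{vw}]+B_{vw}[t].$$
Thus $[\alpha]=H$. ∎

*Remark.* The proof of (6) applies unchanged to $S=\ell$, a single loop and $\alpha=\mathrm{id}$. Then $\mathcal O=L$ and the first arrow is zero. The last arrow sends $[t]$ to the index of the shift, which is $\pm1$. This recovers the isomorphism $G\cong jL$ in (K2).

## 4. Proof of Theorem A

Write $g_{ik}=\langle M_{ik},N_{ik},P_{ik}\rangle$ and choose an integer $m>\max|M_{ik}|$. Let $p=\langle1,0,1\rangle$ be the projection of $G$ onto $j\ell$. Let $J$ be the $n\times n$ matrix with all entries $1$, and put $Y=mpJ$. Define
$$H=\begin{pmatrix}I+Y&g+Y\\ I&(1+p)I\end{pmatrix}\in M_{2n}(\operatorname{End}G).$$
This is the matrix that Proposition 3 attaches to
$$A^{\mathsf T}=\begin{pmatrix}I+mJ&M+mJ\\I&2I\end{pmatrix},\qquad B^{\mathsf T}=\begin{pmatrix}I&N\\I&I\end{pmatrix},\qquad C^{\mathsf T}=\begin{pmatrix}J&P\\J&J\end{pmatrix}.$$

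The matrix $A^{\mathsf T}$ is nonnegative. Its only zeros are the off-diagonal entries of its two lower blocks, where $B^{\mathsf T}$ is $0$ and $C^{\mathsf T}$ is $1$. We have $A_{vv}\ge2$ and $B_{vv}=1$. Every vertex emits an edge to each $i\le n$, and $i$ emits an edge to $n+i$, so $A$ is irreducible. Hence $(A,B,C)$ is a KSPI triple.

Since $Yp=Y$,
$$H-1=\begin{pmatrix}I&Y\\0&I\end{pmatrix}\begin{pmatrix}g&0\\0&I\end{pmatrix}\begin{pmatrix}0&I\\I&pI\end{pmatrix}.$$
The outer factors are invertible, so $1-H$ and $g$ have isomorphic cones. By Proposition 3, $j\mathcal O_{A,B}^C\cong jR$. ∎

## 5. Proof of Theorem B

A nonzero unital ring is purely infinite simple if it is not a division ring and, for every $a\ne0$, there are $a_1,a_2$ with $a_1aa_2=1$ [AGP, Theorem 1.6].

Each $\pi(v)$ fixes infinitely many paths, so $v\neq0$ in $\mathcal O$ by Lemma 1. Two loops $e_0,e_1$ at $v$ satisfy $e_0^*e_0=e_1^*e_1=v$ and $e_0^*e_1=0$. So $\mathcal O$ is not a division ring.

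Let $0\ne a\in\mathcal O$. Write $a$ as a sum of terms $\mu f\nu^*$, and take $k$ at least as large as every $|\nu|$. In $\mathcal O$ we have $\sum_{|\gamma|=k}\gamma\gamma^*=1$, so $a\gamma\ne0$ for some path $\gamma$ of length $k$. By (3), $a\gamma$ is a linear combination of terms $\mu t^i$ with $r(\mu)=v:=r(\gamma)$.

Collect equal terms. Multiply on the right by a power of $t$ to make all exponents nonnegative, and on the left by $\mu^*$ for a shortest path $\mu$ that occurs. The result is a finite sum
$$a'=\sum_{i\ge0}\lambda_i\,vt^i+\sum_{|\nu|\ge1,\ i\ge0}\lambda_{\nu,i}\,\nu t^i,$$
where the $\nu$ are closed paths at $v$ and some scalar $\lambda_h$ is nonzero.

Choose $m$ larger than all lengths and exponents in this sum. Let $e_0,e_1,\dots$ be the loops at $v$. For $0\le i<(A_{vv})^m$, let $i_1,\dots,i_m$ be the digits of $i$ in base $A_{vv}$, least significant first, and put
$$\gamma_i=e_{i_1}\cdots e_{i_m}\,e_1\,e_0^m.$$
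Since $B_{vv}=1$, relation (3) says that $t$ adds one with carry, up to a unit. Hence $t^i\gamma_0\in\ell^\times\gamma_i$.

We have $\gamma_h^*\gamma_i=\delta_{hi}v$. We also have $\gamma_h^*\nu\gamma_i=0$ when $1\le|\nu|\le m$, because the edge in position $|\nu|+m+1$ is $e_1$ in $\nu\gamma_i$ and $e_0$ in $\gamma_h$. Therefore $\gamma_h^*a'\gamma_0\in\ell^\times v$.

Finally, for each vertex $w\in\{1,\dots,d\}$ choose a path $\eta_w$ from $v$ to $w$ that begins with $e_0^we_1$. Then $\eta_w^*\eta_{w'}=\delta_{w,w'}w$, so
$$\Big(\sum_w\eta_w^*\Big)\,v\,\Big(\sum_w\eta_w\Big)=1.$$
Combining these multiplications gives $a_1aa_2=1$. ∎

## 6. Proof of Proposition C

Write $K_1=K_1(\ell)$ additively. By (K2) and (K3), an endomorphism of $G^d$ is a block matrix $\left(\begin{smallmatrix}M&P\\0&N\end{smallmatrix}\right)$ with $M,N$ integral and $P$ a matrix over $K_1$. Let $Y$ be its cone. Since the negative $K$-groups vanish, $\operatorname{Hom}(j\ell,Y)=\operatorname{coker}M$.

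Suppose this group is infinite cyclic. Let $\lambda:\mathbb Z^d\to\mathbb Z$ be the quotient map, and choose $\xi$ with $\lambda\xi=1$. It represents a generator $\omega:j\ell\to Y$. Apply $\operatorname{Hom}(\Sigma j\ell,-)$ to the triangle of $Y$. For $s\in K_1$ we get
$$\omega\circ s=0\iff(\xi s,0)=(M\kappa+P\zeta,\ N\zeta)\ \text{ for some }\kappa\in K_1^d,\ \zeta\in\mathbb Z^d.\tag{7}$$
If this holds, then applying $\lambda$ gives $s=\lambda P\zeta$. So $s$ lies in the subgroup generated by the entries of $P$.

By Proposition 3, it follows that if the algebra of a KSPI triple has $KH_0\cong\mathbb Z$, then only elements of $\ell^\times\subset K_1$ can annihilate a generator.

Now take $0\ne s\in SK_1(\ell)$ and $g=\left(\begin{smallmatrix}0&s\\0&0\end{smallmatrix}\right)\in\operatorname{End}(G)$. Like every object of $kk$, its cone is isomorphic to $jR$ for some algebra $R$ [CT]. Then $KH_0(R)=\mathbb Z$, and (7) with $\zeta=1$ shows that $s$ annihilates the generator. Since $s\notin\ell^\times$, no KSPI triple realizes $jR$. ∎
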